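\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\el}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\nb}{\bar n}
\DeclareMathOperator{\Var}{Var}

\title{Spectral Gap of a Kac Model for Trapped Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ bosons in a harmonic trap of dimension $d\ge3$ that undergo random, energy conserving binary collisions with Bose enhanced rates. For constant collision matrix elements we determine the spectral gap of the master equation up to constant factors, uniformly through the Bose--Einstein transition. In units of the collision frequency, the gap is i) of order $1$ above the critical temperature, ii) of order $N^{-1/2}$ in the critical window, iii) of order $N^{-1/d}$ in the condensed phase. Thus the analogue of Kac's conjecture holds in the normal phase and fails once condensation sets in. The lower bounds hold for a class of kernels that includes Kac's uniform redistribution of the pair energy.
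\end{abstract}

\section{Introduction}

Kac's model \cite{Kac} replaces the dynamics of a dilute gas by a Markov process in which random pairs of particles redistribute their energy. Kac conjectured that, if each particle collides at a rate of order one, then the spectral gap of the master equation stays away from zero as the number $N$ of particles grows. Janvresse \cite{Jan} proved this, and the gap was computed in \cite{CCL,Mas}. The result has since been extended to other collision rules \cite{Cap,GF}, to rates that vanish at low energy \cite{Sas}, and to three dimensional hard spheres \cite{CCL2}. These are classical gases, and they have no phase transition.

For bosons, the rate of a collision is multiplied by $(1+n_k)(1+n_l)$, where $n_k,n_l$ are the occupation numbers of the outgoing states. The resulting $N$ particle equation is the quantum Boltzmann master equation of Gardiner and Zoller \cite{GZ}. It was simulated near the condensation point, for a few hundred atoms, in \cite{JGZ}. Rigorous work on Bose collisions has concentrated on the nonlinear kinetic equations, see e.g.\ \cite{Lu,EV} and, for Kac's caricature, \cite{AT,ALL}. Kac-type particle systems have been constructed for fermions \cite{CPP}, for an exclusion rule \cite{CW}, and for density matrices \cite{CCL3}; in the last setting the gap is known in special cases \cite{BCL}. To our knowledge, Kac's question has remained open for Bose enhanced collisions, even above the critical temperature.

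In this paper we answer it for a gas in a harmonic trap. There are two new difficulties. First, the rates are unbounded and of fourth order in the occupation numbers. Second, the equilibrium state has a phase transition, and at every temperature the phase space contains configurations in which an excited state is macroscopically occupied. We deal with both by splitting off from the Bose gas a gas of \emph{classical} particles, which serves as a heat bath for the remainder.

\section*{Description of Model and Results}

Fix $d\ge3$. The one-particle states, or \emph{modes}, are the points $i\in\NN^d$, and the energy $|i|$ of a mode is the sum of its coordinates. There are $g_s=\binom{s+d-1}{d-1}$ modes of energy $s$, and $\Gamma_s=\binom{s+2d-1}{2d-1}$ ordered pairs of modes of total energy $s$. The phase space is the finite set of occupation numbers
\[
\Omega=\Omega(N,E)=\Big\{n=(n_i):\ n_i\in\NN,\ \sum_i n_i=N,\ \sum_i|i|n_i=E\Big\}.
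\]
The critical temperature is of order $\Theta:=N^{1/d}$. We work at temperatures of this order: for a fixed but arbitrary $A\geq1$ we assume throughout that
\begin{equation}\label{E:range}
A^{-1}N\Theta\le E\le AN\Theta .
\end{equation}

Let $e_i$ denote one particle in mode $i$, and put $c_\zeta(i,j)=(1+\zeta_i)(1+\zeta_j+\delta_{ij})$. For each $\zeta\geq0$ and each ordered quadruple with $|i|+|j|=|k|+|l|=:s$, the collision
\[
\zeta+e_i+e_j\longrightarrow\zeta+e_k+e_l\qquad\text{has rate}\qquad W_{ij}^{kl}\,c_\zeta(i,j)\,c_\zeta(k,l),
\]
where $W_{ij}^{kl}=W_{kl}^{ij}\geq0$. For four distinct modes this is $W_{ij}^{kl}n_in_j(1+n_k)(1+n_l)$, as in \cite{GZ,JGZ}. The generator $\el$ is symmetric, so the uniform (microcanonical) measure on $\Omega$ is an equilibrium. We denote its expectation by $\EE$. The Dirichlet form and the spectral gap are
\begin{gather*}
\cE(F)=\frac1{2|\Omega|}\sum_{\zeta,i,j,k,l}W_{ij}^{kl}c_\zeta(i,j)c_\zeta(k,l)\big(F(\zeta+e_k+e_l)-F(\zeta+e_i+e_j)\big)^2,\\
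\Delta_{N,E}=\inf\{\cE(F):\ \EE F=0,\ \EE F^2=1\}.
\end{gather*}
The gap is the best rate in $\|F_t-1\|_2\le e^{-\Delta_{N,E}t}\|F_0-1\|_2$ for densities solving $\partial_tF=\el F$. Our lower and upper bounds use, respectively, the hypotheses
\[
\text{(L)}\quad W_{ij}^{kl}\ge\frac{1}{AN(s+\Theta)^{2d-1}},\qquad\qquad
\text{(U)}\quad W_{ij}^{kl}\le\frac{A}{N\Theta^{2d-1}} .
\]
Both hold for the \emph{constant kernel} $W=N^{-1}\Theta^{1-2d}$, which is normalized so that a thermal particle collides at a rate of order one. \emph{Kac's kernel} $W=1/(N\Gamma_s)$ satisfies (L) if $A$ is large enough.

The answer depends on a single thermodynamic quantity. Let $\bar z\in(0,1)$ and $\bar\beta>0$ be the fugacity and the inverse temperature of the grand canonical state with mean particle number $N$ and mean energy $E$:
\[
f_i=\frac1{\bar z^{-1}e^{\bar\beta|i|}-1},\qquad\sum_if_i=N,\qquad\sum_i|i|f_i=E .
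\]
Let $\nb=f_0$ be the mean occupation of the ground state. Theorems \ref{T:low} and \ref{T:up} state that under (L) and (U), uniformly in the range \eqref{E:range},
\begin{equation}\label{E:main}
\Delta_{N,E}\asymp\gamma:=\frac1{\nb}+\min\Big\{\frac{\nb}{N},\,\frac1{N^{1/d}}\Big\}.
\end{equation}
Above the critical temperature $\nb\asymp1$, in the critical window $\nb\asymp\sqrt N$, and in the condensed phase $\nb\asymp N$. This gives the three orders $1$, $N^{-1/2}$ and $N^{-1/d}$ (Corollary \ref{C:phases}).

\begin{xrem}
The expression $1/\nb+\nb/N$ is the relaxation rate of a single laser mode near threshold. It is what the laser-like master equation for a condensate in an external reservoir \cite{Scu} suggests. In \eqref{E:main} it appears for the isolated gas, as a bound for all observables. The term $N^{-1/d}$ is the relaxation rate of the first excited level.
\end{xrem}

The letters $c,C$ denote positive constants that depend only on $d$ and $A$, the symbol $\asymp$ means equality up to such constants, and $N$ is always large in terms of $d$ and $A$. For a finite measure $\mu$ we write $\Var_\mu H=\inf_{a\in\mathbb R}\int(H-a)^2d\mu$.

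We construct the heat bath in Section \ref{S:bath}. Section \ref{S:red} reduces the dynamics to an exchange of particles with the bath. The lower bound in \eqref{E:main} is proved in Section \ref{S:L2} and the upper bound in Section \ref{S:slow}.

\section{A Classical Heat Bath inside the Gas}\label{S:bath}

A geometric random variable is the sum of a Poisson variable and an independent remainder. In Feynman's picture \cite{Fey}, the Poisson part counts the cycles of length one. We use half of these cycles as a bath. Let
\[
w_t=\sum_{a=0}^t\frac{(-1/2)^a}{a!},\qquad\text{so that}\qquad\sum_{t\geq0}w_tq^t=\frac{e^{-q/2}}{1-q},\qquad\sum_{a=0}^tw_{t-a}\frac{2^{-a}}{a!}=1 .
\]
Note that $w_0=1$ and $\frac12\le w_t\le\frac58$ for $t\ge1$. Put $w(\xi)=\prod_iw_{\xi_i}$. Consider the pairs $(\xi,x)$, where $\xi$ is a family of occupation numbers and $x=(x_1,\dots,x_M)$ is a list of modes, such that $n=\xi+\sum_ae_{x_a}$ belongs to $\Omega$. Define
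\begin{equation}\label{E:joint}
\PP(\xi,x)=\frac{w(\xi)}{|\Omega|}\,\frac{2^{-M}}{M!}.
\end{equation}
By the identity above, $n$ is uniform on $\Omega$ under $\PP$, so we keep the symbol $\EE$. Given $n$, the numbers $\nu_i=\#\{a:x_a=i\}$ are independent, and
\begin{equation}\label{E:nu}
\EE[\nu_i\,|\,n]\le\tfrac12,\qquad\PP(\nu_i\ge1\,|\,n)=1-w_{n_i}\ge\tfrac38\quad\text{if }n_i\ge1 .
\end{equation}

Let $v_i=(1,|i|)$. The particle number and the energy of the bath form the vector $Y=(M,m)=(N,E)-\sum_i\xi_iv_i$. Given $\xi$, the list $x$ is uniform among the lists with these totals. The marginal law of $\xi$ is $\PP(\xi)=w(\xi)h(Y)/|\Omega|$, where
\[
h(M,m)=\frac{2^{-M}}{M!}\binom{m+dM-1}{m},\qquad h(0,m)=\delta_{m0},\qquad h=0\text{ off }\NN^2 .
\]
The ratio $r_i(y)=h(y-v_i)/h(y)$ equals $2M\,\PP(x_1=i\,|\,Y=y)$. For $M\geq2$ and $|i|\le m$,
\begin{equation}\label{E:r}
r_i(M,m)=2M\prod_{a=1}^d\frac{dM-a}{m+dM-a}\ \prod_{a=0}^{|i|-1}\frac{m-a}{m-a+dM-d-1}.
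\end{equation}
We use this formula for real $(M,m)$ as well. Set $\|(M,m)\|=(M^2+m^2/\Theta^2)^{1/2}$ and
\[
\cG_b=[bN,N]\times[bN\Theta,E],\qquad\Lambda=\{i:|i|\le\Theta\log^2N\},\qquad\Lambda'=\Lambda\setminus\{0\}.
\]
In this section constants may also depend on $b>0$. Taking logarithms in \eqref{E:r} and differentiating gives, for $y,y'\in\cG_b$,
\begin{gather}
r_i(y)\le Ce^{-c|i|/\Theta}\ \text{ for all }i,\qquad r_i(y)\ge ce^{-C|i|/\Theta}\ \text{ for }i\in\Lambda,\label{E:r1}\\
|\log r_i(y)-\log r_i(y')|\le C(1+|i|/\Theta)\,\|y-y'\|/N\quad\text{for }i\in\Lambda .\label{E:r2}
\end{gather}
Moreover $r_0/M$ is nondecreasing in $M$, so that
\begin{equation}\label{E:r3}
r_0(M-1,m)\le e^{-1/N}r_0(M,m)\qquad(2\le M\le N).
\end{equation}
We will often use the following bound, which holds because $d\ge3$:
\begin{equation}\label{E:sum}
\sum_{i\ne0}(1+\Theta/|i|)^2(1+|i|/\Theta)^2e^{-c|i|/\Theta}\le CN .
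\end{equation}

We need the equivalence of ensembles for the systems that remain when some of the $\xi_i$ are fixed. A \emph{subsystem} $S=(B,\kappa)$ is given by a set $B$ of nonzero modes and a number $\kappa\in[0,1]$. Its variables are $(\xi_i)_{i\in B}$, an integer $u\geq0$ that plays the role of the ground state, and $Y\in\NN^2$. A configuration has
\[
\text{weight}\quad w(\xi)e^{-\kappa u}h(Y)\qquad\text{and total}\quad\mathsf T=\sum_{i\in B}\xi_iv_i+uv_0+Y .
\]
Let $Z_S(T)$ be the sum of the weights with $\mathsf T=T$. Multiplying the weights by $z^{\mathsf T_1}e^{-\beta\mathsf T_2}$ and normalizing defines a probability $P_\theta$, where $\theta=(\log z,-\beta\Theta)$. Here $\theta$ ranges over the open convex set on which $\beta>0$, $z<e^\kappa$, and $ze^{-\beta|i|}<1$ for $i\in B$.

Under $P_\theta$ the variables are independent, $u$ is geometric, and $Y$ is the total of a Poisson gas with intensities $ze^{-\beta|i|}/2$. The mean and variance of $\xi_i$ are at most those of a geometric variable with ratio $ze^{-\beta|i|}$. This is a regular exponential family, so for every $T\in(0,\infty)^2$ there is a unique $\theta=\theta_S(T)$ with $E_\theta\mathsf T=T$. We call $\theta$ \emph{tame} if $z\le e^{\beta|i|/2}$ for all $i\in B$. The parameter $\bar\theta$ that corresponds to $(\bar z,\bar\beta)$ is tame for every $S$.

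\begin{lem}\label{L:par}
Let $T\in\cG_b$ and $\theta=\theta_S(T)$. Then $\beta\ge c_0/\Theta$ for a constant $c_0>0$. If $\theta$ is tame, then $\beta\asymp1/\Theta$ and $z\asymp1$. Likewise $\bar\beta\asymp1/\Theta$ and $\bar z\asymp1$. In particular $\nb\ge c$ and $N^{-1/2}\le\gamma\le C$.
\end{lem}

\begin{proof}
If $z<\frac12$, the mean population of each mode $i$, bath included, is comparable to $ze^{-\beta|i|}$. Hence $T_2/T_1\asymp(e^\beta-1)^{-1}$ and $T_1\asymp z(1-e^{-\beta})^{-d}$, which gives $\beta\asymp1/\Theta$ and $z\asymp1$. Let $z\ge\frac12$. The mean energy $\frac{dz}2e^{-\beta}(1-e^{-\beta})^{-d-1}$ of the bath is at most $E$, so $\beta\ge c/\Theta$. If $\theta$ is tame, then $T_2\le C\sum_{i\neq0}|i|/(e^{\beta|i|/2}-1)\le C\beta^{-d-1}$, so $\beta\le C/\Theta$. The same argument applies to $\bar\theta$.
\end{proof}

\begin{lem}\label{L:llt}
Let $\theta$ be tame, with $\beta\asymp1/\Theta$ and $z\asymp1$. Let $T\le(N,E)$ be an integer vector with $\|T-E_\theta\mathsf T\|\le1$. Put $\bar u=E_\theta u$ and $\Pi=(N\Theta)^{-1}\min\{1,\sqrt N/\bar u\}$. Then
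\begin{equation}\label{E:llt}
P_\theta(\mathsf T=T)\ge c\Pi,\qquad P_\theta(\mathsf T=T')\le C\Pi\quad\text{for all }T'\le(N,E).
\end{equation}
Moreover, under the law conditioned on $\mathsf T=T$, for $i\in\Lambda$ and $0<t\le1$,
\begin{equation}\label{E:conc}
\frac{\Var r_i(Y)}{E\,r_i(Y)}\le\frac CNe^{-c|i|/\Theta},\qquad P\big(|\log r_0(Y)-\log z|\ge t\big)\le\frac C{t^2N}.
\end{equation}
\end{lem}

\begin{proof}
Let $\bar y=(\bar M,\bar m)=E_\theta Y$. The variable $M$ is Poisson with mean $\bar M\asymp N$. Given $M\asymp N$, the variable $m$ is negative binomial with mean $M\bar m/\bar M$ and standard deviation $\asymp\Theta\sqrt N$. Both laws are log-concave, and $P_\theta(M<\bar M/2)\le e^{-cN}$. Hence Stirling's formula gives
\[
P_\theta(Y=y)\le\frac C{N\Theta}e^{-c'\|y-\bar y\|/\sqrt N}\quad\text{for }y\le(N,E),
\]
and, for every fixed $\rho$, $P_\theta(Y=y)\ge c_\rho/(N\Theta)$ when $\|y-\bar y\|\le\rho\sqrt N$.

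Let $X=\sum_{i\in B}\xi_iv_i$. By \eqref{E:sum} and Chebyshev's inequality, $\|X-E_\theta X\|\le C\sqrt N$ with probability at least $\frac12$. Also $|u-\bar u|\le2\sqrt N$ with probability at least $c\min\{1,\sqrt N/\bar u\}$. On these two events the value of $Y$ required for $\mathsf T=T$ is within $C\sqrt N$ of $\bar y$. This proves the lower bound in \eqref{E:llt}. Next, condition on $X$ and sum over $u$, using either $\sum_aP_\theta(u=a)=1$ or $P_\theta(u=a)\le1/\bar u$. We get
\[
E_\theta\big[e^{c'\|Y-\bar y\|/(2\sqrt N)};\ \mathsf T=T'\big]\le C\Pi .
\]
This proves the upper bound. It also shows that, given $\mathsf T=T$, the variable $\|Y-\bar y\|/\sqrt N$ has a bounded exponential moment.

When $\|Y-\bar y\|\le N^{3/4}$, \eqref{E:r2} gives $|r_i(Y)/r_i(\bar y)-1|\le C(1+|i|/\Theta)\|Y-\bar y\|/N$. The opposite event has conditional probability at most $Ce^{-cN^{1/4}}$. It is negligible, because $r_i\le2N$ and $r_i(\bar y)\ge ce^{-C\log^2N}$. With \eqref{E:r1} this proves the first bound in \eqref{E:conc}. The second follows from \eqref{E:r2}, Chebyshev's inequality, and $r_0(\bar y)=z(1+O(1/N))$.
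\end{proof}

The last lemma of this section compares the fugacity of a subsystem with $\bar z$.

\begin{lem}\label{L:fug}
There is $c_1>0$ with the following property. Let $0\le\delta\le1$, and let $B$ be obtained from $\Lambda'$ by deleting some modes of energy at most $\delta\Theta$. Let $T=(N-a,E-a')\in\cG_b$ with $a\ge0$ and $0\le a'\le\delta N\Theta$, and let $\theta=\theta_S(T)$.
\begin{itemize}
\item[(i)] If $\delta+\nb/N\le c_1$, then $\log z\le\log\bar z+C(\delta+\nb/N)$.
\item[(ii)] If $\delta=0$, $a\le\nb/2$, $\kappa+1/\nb\le c_1\nb/N$ and $\theta$ is tame, then $E_\theta u\ge\nb/4$.
\end{itemize}
\end{lem}

\begin{proof}
The vector $\mathbf m(\theta)=E_\theta(\mathsf T_1,\mathsf T_2/\Theta)$ is the gradient of the convex logarithmic partition function. Within a small fixed distance of $\bar\theta$, the bath alone contributes at least $cN$ times the identity to the Hessian. So, with $\vartheta=\theta-\bar\theta$,
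\begin{equation}\label{E:convex}
\langle\vartheta,\mathbf m(\theta)-\mathbf m(\bar\theta)\rangle\ge cN|\vartheta|\min\{|\vartheta|,1\}.
\end{equation}

(i) We have $\sum_{0<|i|\le\delta\Theta}f_i\le C\delta N$, and the modes outside $\Lambda$ contribute $o(1)$. Hence $\mathbf m(\bar\theta)=(N,E/\Theta)+O(\delta N+\nb)$, and $\mathbf m(\theta)-\mathbf m(\bar\theta)=(-a,0)+O(\delta N+\nb)$. If $z\ge\bar z$, the term $(-a,0)$ contributes at most zero to \eqref{E:convex}, so $|\vartheta|\le C(\delta+\nb/N)$. If $z<\bar z$ there is nothing to prove.

(ii) Let $\mathbf m'$ be $\mathbf m$ without the contribution of $u$, and $V=\mathbf m'(\theta)-\mathbf m'(\bar\theta)$. Inequality \eqref{E:convex} also holds for $\mathbf m'$, and $|\vartheta|\le C$ by Lemma \ref{L:par}. The segment from $\bar\theta$ to $\theta$ is tame, so $|V|\le CN|\vartheta|$ by \eqref{E:sum}. Thus $\langle\vartheta,V\rangle\ge c|\vartheta||V|$. Now
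\[
V=\big(\nb-a-E_\theta u+O(1),\ o(1)\big),
\]
and $\nb\ge\sqrt N$ by hypothesis. If $E_\theta u<\nb/4$, then $V_1\ge\nb/5$, and therefore $\vartheta_1\ge c|\vartheta|\ge c\nb/N$. On the other hand $\vartheta_1<\kappa+\log(1+1/\nb)$. This is a contradiction if $c_1$ is small.
\end{proof}

\section{Exchange of Particles with the Bath}\label{S:red}

In this section and the next we assume (L). We first show that it suffices to control a function on the configurations whose bath contains many particles of thermal energy.

\begin{lem}\label{L:lyap}
There is $b\in(0,1/A]$, depending only on $d$ and $A$, such that with $R=\#\{a:|x_a|\ge b\Theta\}$, every $F:\Omega\to\mathbb R$ satisfies
\[
\EE F^2\le C\cE(F)+C\,\EE[F^2;\ R\ge bN].
\]
\end{lem}

\begin{proof}
We use Lyapunov functions as in \cite{BBCG}. Let $\el'$ have symmetric rates that are at most $C$ times those of $\el$, and let $V>0$. The elementary inequality $(F^2/V-F'^2/V')(V-V')\le(F-F')^2$ gives
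\begin{equation}\label{E:lyap}
\EE\big[F^2\,(-\el'V/V)\big]\le C\cE(F).
\end{equation}

\emph{Step 1.} Let $\Phi=\sum_i|i|^2n_i$. Keep the collisions with $s\ge\Theta$ that change $\Phi$. Give such a collision and its reverse the rate $c_\zeta(i,j)/(N\Gamma_s)$, where $(i,j)$ is the side on which $\Phi$ is larger. By (L), this is an admissible $\el'$. Starting from $n$, a collision $(i,j)\to(k,l)$ that lowers $\Phi$ has the classical rate $n_i(n_j-\delta_{ij})/(N\Gamma_s)$. One that raises $\Phi$ has $k\ne l$ and raises $\Phi$ by at most $2|i||j|$. Its rate exceeds the classical one by at most $(n_k+n_l+n_kn_l)/(N\Gamma_s)$.

The average of $|k|^2+|l|^2$ over all outcomes is $\frac{d+1}{2d+1}s(s-1)+s\le\frac23s^2$. So at the classical rates, each ordered pair of particles contributes at most
\[
\frac1N\Big(-\frac{|i|^2+|j|^2}3+\frac43|i||j|+\Theta^2\Big)
\]
to $\el'\Phi$. The term $\Theta^2$ makes this true also when $s<\Theta$. The total is at most $-\Phi/2+CN\Theta^2$.

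At most $N$ modes are occupied, and $g_s/\Gamma_s\le Cs^{-d}$. Hence the terms $n_k+n_l$ contribute at most
\[
C\Big(\sum_{i\ne0:\,n_i>0}|i|^{1-d/2}\Big)^2\le C\Theta^{d+2}=CN\Theta^2 .
\]
For given $(k,l)$ there are at most $Ng_s$ occupied pairs $(i,j)$, and $s^2Ng_s/\Gamma_s\le C\Theta^2$ for $s\geq\Theta$. So the terms $n_kn_l$ also contribute at most $CN\Theta^2$. Thus $\el'\Phi\le-\Phi/2+CN\Theta^2$. Since $\Phi\ge E^2/N\geq cN\Theta^2$, \eqref{E:lyap} yields a constant $C_1$ such that
\begin{equation}\label{E:step1}
\EE F^2\le C\cE(F)+C\,\EE[F^2;\ \Phi\le C_1N\Theta^2].
\end{equation}

\emph{Step 2.} Choose $a_1$ small and $a_2$ large. If $\Phi\le C_1N\Theta^2$, the particles with energy in $[a_1\Theta,a_2\Theta]$ carry at least half of $E$, so there are at least $cN$ of them. Let $\mathcal W$ be the set of modes with energy in $[a_1\Theta/2,2a_2\Theta]$, and let $O$ be the number of occupied modes in $\mathcal W$. Keep the collisions inside $\mathcal W$ that change $O$. Give such a collision and its reverse the rate $c_\zeta(i,j)/(N\Theta^{2d-1})$, where $(i,j)$ is the side on which $O$ is smaller. Call this generator $\el''$.

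For given outgoing modes there are at most $CO\Theta^{d-1}$ occupied incoming pairs, and $\sum_{k,l\in\mathcal W}(1+n_k)(2+n_l)\le CN^2$. So $O$ decreases at total rate at most $CO$.

Suppose that $\Phi\le C_1N\Theta^2$ and that $O/N$ is below a small constant. Then $cN$ particles with energy in $[a_1\Theta,a_2\Theta]$ lie in modes with $n_i\ge3$. Each pair of them has at least $c\Theta^{2d-1}-CO\Theta^{d-1}\geq \frac c2\Theta^{2d-1}$ outcomes with $s/4\le|k|\le3s/4$ and $n_k=0$, and these outcomes increase $O$. In all cases, therefore,
\[
\el''O\ge cN\,\mathbf 1\{\Phi\le C_1N\Theta^2\}-CO .
\]
Apply \eqref{E:lyap} with $V=2N-O$, and use \eqref{E:step1}. We get $\EE F^2\le C\cE(F)+C\EE[F^2O/N]$. The part where $O<c_2N$ is absorbed in the left side if $c_2$ is small. If $O\ge c_2N$ and $b\le\min\{a_1/2,c_2/4\}$, then $\PP(R\ge bN\,|\,n)\ge\frac12$ by \eqref{E:nu}. The Lemma follows.
\end{proof}

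Fix this $b$, and put $\cG=\cG_{b^2/8}$ and $\cG^\circ=\cG_{b^2/2}$. We write $\xi\in\cG$ when $Y\in\cG$. Let $\psi$ be the continuous function that is $0$ on $[0,\frac12]$, linear on $[\frac12,1]$, and $1$ on $[1,\infty)$. Given $F$, define
\[
\tilde F(\xi,x)=\psi\big(R/(bN)\big)F(n),\qquad G(\xi)=\EE[\tilde F\,|\,\xi].
\]
Both functions vanish unless $Y\in\cG^\circ$. With $D_iG(\xi)=G(\xi+e_i)-G(\xi)$, let
\[
\cD(G)=\sum_i\ \sum_{\xi:\ \xi+e_i\in\cG}\PP(\xi+e_i)\,(1+\xi_i)\,\big(D_iG(\xi)\big)^2 .
\]
This is the Dirichlet form of a process in which every mode exchanges particles with the bath.

\begin{lem}\label{L:exch}
We have
\[
\EE\Var(\tilde F\,|\,\xi)+\cD(G)\le C\cE(F)+\frac CN\,\EE F^2 .
\]
\end{lem}

\begin{proof}
We write $P^\xi$, $E^\xi$ and $\Var^\xi$ when conditioning on $\xi$. Let $s=|x_1|+|x_2|$. A prime means that $(x_1,x_2)$ has been replaced by a uniformly chosen pair of energy $s$, and $Q_{12}$ is the average over this choice. Set
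\[
\cB=N\,\EE\big[(1+\xi_{x_1})(\tilde F-\tilde F')^2;\ s\ge b\Theta/2,\ \xi\in\cG\big].
\]

\emph{Step 1: $\cB\le C\cE(F)+C\EE F^2/N$.} Let $\zeta=n-e_{x_1}-e_{x_2}$. Summing \eqref{E:joint} over $\xi$ and $x_3,\dots,x_M$ with $\zeta$ fixed gives, for every $\varphi\ge0$,
\[
\EE\big[M(M-1)\varphi(\zeta,x_1,x_2)\big]=\frac1{4|\Omega|}\sum_{\zeta,i,j}\varphi(\zeta,i,j).
\]
On $\cG$ we have $M\asymp N$. Also $1+\xi_{x_1}\le c_\zeta(x_1,x_2)$, and $1/(N\Gamma_s)\le CW$ for $s\ge b\Theta/2$. So $\cB$, with $F$ in place of $\tilde F$, is at most $C\cE(F)$. A collision changes the cutoff by at most $C/N$. The resulting error is at most $CN^{-1}\EE[(1+\xi_{x_1})F^2;\cG]$. This is at most $C\EE F^2/N$, because $\EE[M\xi_{x_1}|\,n]\le\sum_in_i\EE[\nu_i|\,n]\le N/2$.

\emph{Step 2: $\EE\Var^\xi\tilde F\le C\cB$.} By Lemma \ref{L:cl}, $\Var^\xi\tilde F\le CN\,E^\xi(\tilde F-Q_{12}\tilde F)^2$. The part with $s>b\Theta$ is controlled by $\cB$. The function $\tilde F-Q_{12}\tilde F$ vanishes unless at least $bN/2-2$ of $x_3,\dots,x_M$ have energy at least $b\Theta$. By symmetry, the part with $s\le b\Theta$ is therefore at most
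\begin{equation}\label{E:cold}
CN\,E^\xi\big[(\tilde F-Q_{12}\tilde F)^2;\ s\le b\Theta\le|x_3|\big].
\end{equation}
Fix $x_4,\dots,x_M$, and hence $\sigma=|x_1|+|x_2|+|x_3|$. On the event in \eqref{E:cold}, $\sigma\ge b\Theta$ and $|x_3|\ge\sigma/2$. Choose $y_1,y_2$ independently and uniformly among the modes of energy at most $\sigma/8$, and follow the path
\[
(x_1,x_2,x_3)\to(y_1,x_2,y_3')\to(y_1,y_2,y_3),
\]
where $y_3'$ and $y_3$ are uniform among the modes of the required energy. Each step is a collision with pair energy in $[\sigma/2,\sigma]$. Each particular outcome has probability at most $C\sigma^{1-2d}$, so the transition probabilities are at most $C$ times those of uniform resampling. In particular, the intermediate state has bounded density with respect to the uniform measure. The law of the end point does not depend on the starting point. Let $a$ be the mean of $\tilde F$ under this law. The event in \eqref{E:cold} is invariant under $Q_{12}$, so replacing $Q_{12}\tilde F$ by $a$ can only increase \eqref{E:cold}. Jensen's inequality along the path, and symmetry, then bound the expectation of \eqref{E:cold} by $C\cB$.

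\emph{Step 3: the bound on $\cD(G)$.} Let $\xi+e_i\in\cG$, so that also $\xi\in\cG$. Under $P^\xi(\,\cdot\,|\,x_1=i)$, the list $(x_2,\dots,x_M)$ has law $P^{\xi+e_i}$, and we label the bath of $\xi+e_i$ in this way. Let $U=\{|x_2|\ge b\Theta\}$. By \eqref{E:r1}, $P^{\xi+e_i}(U)\ge c$. Hence
\begin{equation}\label{E:ratio}
\PP(\xi+e_i)\le2r_i(Y)\PP(\xi)\le CN\,\PP(\xi)\,P^\xi(x_1=i,\,U).
\end{equation}
Put $\phi(s)=E^\xi[\tilde F\,|\,s]-G(\xi)$. Then $D_iG(\xi)=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=G(\xi+e_i)-E^{\xi+e_i}[\tilde F\,|\,U],&I_2&=E^{\xi+e_i}[\tilde F\,|\,U]-E^\xi[\tilde F\,|\,x_1=i,U],\\
I_3&=E^\xi[\tilde F-\tilde F'\,|\,x_1=i,U],&I_4&=E^\xi[\phi(s)\,|\,x_1=i,U].
\end{align*}
Lemma \ref{L:cl} gives $I_1^2\le CN^{-1}\Var^{\xi+e_i}\tilde F$. The two terms of $I_2$ involve the same $n$, and values of $R$ that differ by at most one. So $I_2^2\le CN^{-2}E^{\xi+e_i}F^2$. For $\varphi\geq0$,
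\[
\sum_{i,\xi}\PP(\xi+e_i)(1+\xi_i)\varphi(\xi+e_i)=\EE\Big[\varphi\sum_i\xi_i\Big]\le N\,\EE\varphi .
\]
Thus $I_1$ and $I_2$ contribute at most $C\EE\Var^\xi\tilde F+C\EE F^2/N$ to $\cD(G)$. By \eqref{E:ratio} and Jensen's inequality, $I_3$ contributes at most $C\cB$, and $I_4$ at most
\[
CN\,\EE\sum_i(1+\xi_i)\,E^\xi\big[\phi(s)^2;\ x_1=i,\ s\ge b\Theta\big].
\]
For $s\ge b\Theta$ we have $P^\xi(x_1=i\,|\,s)\le g_s/\Gamma_s\le C/N$. So the last expression is at most $CN\,\EE\phi(s)^2$, which is at most $C\EE\Var^\xi\tilde F$ by Lemma \ref{L:cl}.
\end{proof}

\section{Approach to Equilibrium in $L^2$}\label{S:L2}

\begin{thm}\label{T:low}
Let $d\ge3$, and assume \eqref{E:range} and {\rm(L)}. There are $c>0$ and $N_0$, depending only on $d$ and $A$, such that for $N\ge N_0$,
\[
\Delta_{N,E}\ge c\Big(\frac1{\nb}+\min\Big\{\frac{\nb}N,\frac1{N^{1/d}}\Big\}\Big).
\]
\end{thm}

After Section \ref{S:red}, what remains is a Poincar\'e inequality for $\cD$. We reveal the excited modes one at a time, as in the martingale method of Lu and Yau \cite{LY}. The ground state is left for last, so that it absorbs any excess of particles and no excited mode can condense. Each mode disturbs the bath a little, and by \eqref{E:sum} these disturbances are summable. The ground state then needs a separate argument. We begin with a single mode.

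\begin{lem}\label{L:1d}
Let $p$ be a positive, summable, log-concave sequence on an initial interval of $\NN$. Let $\ell_t=\log\frac{p(t+1)}{p(t)}$ and $\rho_t=\min\{t+1,\,1+1/|\ell_t|\}$. Then
\[
\Var_pg\le C\sum_tp(t+1)\,\rho_t^2\,\big(g(t+1)-g(t)\big)^2 .
\]
If $\ell_t-\ell_{t+1}\ge1/N$ for all $t$, then $\rho_t$ may be replaced by $\min\{\rho_t,\sqrt N\}$.
\end{lem}

\begin{proof}
Normalize $p$, and let $t_*$ be the least $t$ with $p[0,t]\ge\frac12$. Put $(\phi_t,\tilde p_t)=(p[0,t],p(t))$ for $t<t_*$, and $(\phi_t,\tilde p_t)=(p[t+1,\infty),p(t+1))$ for $t\ge t_*$. Copson's inequality \cite{Cop} states that, for positive weights $\lambda_a$,
\[
\sum_a\lambda_a\Big(\sum_{t\ge a}b_t\Big)^2\le4\sum_t\frac{(\lambda_0+\dots+\lambda_t)^2}{\lambda_t}\,b_t^2 .
\]
We apply it on each side of $t_*$, on the right after truncating and reversing the order. This gives $\Var_pg\le4\sum_t\phi_t^2\,\tilde p_t^{-1}(g(t+1)-g(t))^2$.

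By log-concavity, $k_t=p(t)/p[t,\infty)$ is nondecreasing. For $a\le t\le t_*$ we get $p(a)\le k_t\le2p(t)$. Hence, for $t<t_*$, $\tilde p_t\le2p(t+1)$ and $\phi_t\le2(t+1)\tilde p_t$. For $t\ge t_*$ we have $\frac12\le(t+1)k_{t+1}$, which gives the same bounds. Finally, $\phi_t$ is at most the mass on that side of the edge $(t,t+1)$ on which $p$ decreases. This mass is at most $\tilde p_t\sum_{a\ge0}e^{-|\ell_t|a}$. Under the extra hypothesis it is also at most $\tilde p_t\sum_{a\geq0}e^{-a^2/(2N)}$.
\end{proof}

Fix a small constant $\eta>0$, depending only on $d$ and $A$. The conditions that we impose on it involve only the constants of Section \ref{S:bath}. Let $L_i=1+(\gamma+|i|/\Theta)^{-1}$. For a measure $\mu$ on the variables $\xi=(\xi_i)_{i\in\Lambda'}$ and $u$, put
\begin{align*}
\cA_\mu(H)&=\sum_{i\in\Lambda'}\sum_{\xi,u}\mu(\xi+e_i,u)\,L_i\min\{L_i,1+\xi_i\}\,\big(D_iH(\xi,u)\big)^2,\\
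\mathcal V_\mu(H)&=\sum_\xi\Var_{\mu(\xi,\cdot)}H(\xi,\cdot).
\end{align*}

\begin{lem}\label{L:exc}
Let $\kappa\in\{0,\eta^2\gamma\}$, and let $0\le a\le N$ be an integer. Let $\mu$ be a multiple of the weight of the subsystem $(\Lambda',\kappa)$, restricted to $\mathsf T=(N-a,E)$. If $H$ vanishes unless $Y+uv_0\in\cG^\circ$, then
\[
\Var_\mu H\le C\cA_\mu(H)+C\,\mathcal V_\mu(H).
\]
\end{lem}

\begin{proof}
Order $\Lambda'$ by increasing energy. Fix a mode $i$ and the values of all earlier modes. Let $B$ be the set of later modes and $S=(B,\kappa)$. If $\xi_i=t$, the total left for $S$ is $T(t)=T(0)-tv_i$. Let $Z(t)=Z_S(T(t))$ and $I=\{t\geq0:T(t)\in\cG\}$. The set $I$ is an initial interval.

We claim that for $t\in I$ the parameter $\theta_S(T(t))$ is tame and satisfies
\begin{equation}\label{E:claim}
q_t:=ze^{-\beta|i|}\le e^{-c/L_i}.
\end{equation}
There are two cases.
\begin{itemize}
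\item $|i|>\eta\gamma\Theta$: By Lemma \ref{L:par}, $\log z<\kappa\le\eta|i|/\Theta\le\beta|i|/2$. This gives tameness, and $q_t\le e^{-\beta|i|/2}\le e^{-c(\gamma+|i|/\Theta)}$.
\item $|i|\le\eta\gamma\Theta$: Then $\gamma\ge2/\Theta$, so $1/\nb\ge\gamma/2$ and $\nb/N=o(\gamma)$. Hence $\log\bar z=-\log(1+1/\nb)\le-c\gamma$, with $c$ independent of $\eta$. Lemma \ref{L:fug}(i) with $\delta=\eta\gamma$ gives $\log z\le-c\gamma/2$, and the claim follows.
\end{itemize}

Let $E_t$ be the conditional expectation over the variables of $S$ given $\xi_i=t$. Let $H_t$ be $H$ at $\xi_i=t$, and $g(t)=E_tH_t$, with $g(t)=0$ if $Z(t)=0$. Then $g(t)=0$ unless $T(t)\in\cG^\circ$. So $g(t+1)\ne g(t)$ implies $t+1\in I$, and we may assume that $I\neq\emptyset$.

By \eqref{E:llt}, $Z(t')\le CZ(t)q_t^{t'-t}$ for all $t\in I$ and $t'\ge0$. The sequence
\[
p(t')=\min_{t\in I}Z(t)q_t^{t'-t}
\]
is log-concave, with ratios at most $e^{-c/L_i}$ by \eqref{E:claim}. It satisfies $Z\le Cp$ everywhere and $p\le Z$ on $I$. The weight of $\xi_i=t$ is $w_tZ(t)\asymp Z(t)$, so Lemma \ref{L:1d} gives
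\begin{equation}\label{E:one}
\Var_{wZ}g\le C\sum_{t:\,t+1\in I}Z(t+1)\,L_i\min\{L_i,t+1\}\big(g(t+1)-g(t)\big)^2 .
\end{equation}

Now $Z(t+1)=Z(t)E_tr_i(Y)$, and $E_{t+1}$ has density $r_i(Y)/E_tr_i(Y)$ with respect to $E_t$. Write $g(t+1)-g(t)=E_{t+1}[H_{t+1}-H_t]+(E_{t+1}-E_t)H_t$. By the Cauchy--Schwarz inequality and \eqref{E:conc},
\[
Z(t+1)\big((E_{t+1}-E_t)H_t\big)^2\le Z(t)\,\frac{\Var_tr_i}{E_tr_i}\,\Var_tH_t\le\frac CNe^{-c|i|/\Theta}Z(t)\Var_tH_t .
\]
Let $V_i^-$ and $V_i^+$ be the $\mu$-integrals of the conditional variance of $H$ just before and just after $\xi_i$ is revealed. Summing \eqref{E:one} over the values of the earlier modes yields
\[
V_i^-\le\Big(1+\frac CNL_i^2e^{-c|i|/\Theta}\Big)V_i^++C\cA_i,
\]
where $\cA_i$ is the $i$-th term of $\cA_\mu(H)$. Since $L_i\le1+\Theta/|i|$, the product of the prefactors is bounded, by \eqref{E:sum}. Iterating over $i$ proves the Lemma.
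\end{proof}

Let $\mu_0$ be the measure of Lemma \ref{L:exc} with $\kappa=a=0$ and prefactor $1/|\Omega|$. Identify $u$ with $\xi_0$. Then $\PP\le\mu_0\le2\PP$ on the configurations $\xi$ supported in $\Lambda$. Let $G$ be as in Section \ref{S:red}. For $i\in\Lambda$, an edge $(\xi,\xi+e_i)$ on which $G$ does not vanish identically has both ends in $\cG$. Since $L_i\le C/\gamma$,
\begin{equation}\label{E:AD}
\cA_{\mu_0}(G)\le C\gamma^{-1}\cD(G).
\end{equation}

\begin{lem}\label{L:ground}
For every sufficiently large constant $K$, with $C$ independent of $K$,
\[
\mathcal V_{\mu_0}(G)\le\frac{CK}\gamma\,\cD(G)+\frac C{K^2}\,\EE G^2 .
\]
\end{lem}

\begin{proof}
Given the excited modes, the law of $u$ has logarithmic slopes $\ell_u=\log r_0(Y)$. By \eqref{E:r3}, Lemma \ref{L:1d} applies in its stronger form. In particular $\rho_u^2\le\sqrt N(u+1)$, which proves the Lemma if $\gamma\le K/\sqrt N$.

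Assume that $\gamma>K/\sqrt N$ and put $\kappa=\eta^2\gamma$, so that $\kappa^2N\ge cK^2$. The ground state is slow only where both $u$ and the slope are small. We isolate this region with
\[
\chi=\chi_1\big(\kappa^{-1}|\log r_0(Y)|\big)\,\chi_2\big(u/(\kappa N)\big).
\]
Here $\chi_1,\chi_2$ are fixed Lipschitz functions with values in $[0,1]$. The first is $1$ on $[0,\frac14]$ and $0$ on $[\frac13,\infty]$. The second is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. By \eqref{E:r2}, on edges in $\cG$,
\begin{equation}\label{E:chi}
|D_i\chi|\le C(1+|i|/\Theta)/(\kappa N)\qquad(i\in\Lambda).
\end{equation}

\emph{Away from the slow region.} If $D_0((1-\chi)G)\ne0$ on the edge $(u,u+1)$, then $|\ell_u|\ge\kappa/5$ or $u+1\ge\kappa N$. In both cases $\rho_u^2\le C(u+1)/\kappa$. Also $\rho_u^2\le N$. So Lemma \ref{L:1d} and \eqref{E:chi} give
\begin{equation}\label{E:off}
\mathcal V_{\mu_0}\big((1-\chi)G\big)\le\frac C\kappa\cD(G)+\frac C{\kappa^2N}\EE G^2 .
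\end{equation}

\emph{In the slow region.} Freeze $u=a\le2\kappa N$, and let $H=(\chi G)(\cdot,a)$. Let $\mu$ be the weight of the subsystem $S=(\Lambda',\kappa)$ with total $T=(N-a,E)$. It contains a fictitious ground state, which we call $u'$, and its bath is $Y'=Y-u'v_0$. The function $H$ does not depend on $u'$. It vanishes outside
\[
\Sigma=\{\xi:\ Y\in\cG,\ |\log r_0(Y)|\le\kappa/2\},
\]
and by \eqref{E:r2} every edge with $D_iH\ne0$, $i\in\Lambda'$, has both ends in $\Sigma$. The $\mu$-weight of $\xi$ is
\[
w(\xi)h(Y)\sum_{u'\ge0}\ \prod_{0\le t<u'}e^{-\kappa}r_0(Y-tv_0).
\]
On $\Sigma$, every factor in the product is at most $e^{-\kappa/2}$, by \eqref{E:r3}. For $t\le2/\kappa$ and $K$ large, \eqref{E:r2} gives $|\log r_0(Y-tv_0)|\le3\kappa/4$. This has two consequences. First, the sum is $\asymp1/\kappa$, so on $\Sigma$ the marginal of $\mu$ is comparable to a multiple of $\mu_0(\cdot,a)$. Second, given $\xi\in\Sigma$, with probability at least $\frac12$ we have $u'\le2/\kappa$, and hence $|\log r_0(Y')|\le3\kappa/4$.

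We claim that $\theta=\theta_S(T)$ is tame and that $|\log z|\ge7\kappa/8$. By the definition of $\gamma$, one of the following cases occurs.
\begin{itemize}
\item $1/\nb\ge\gamma/2$: Then $\nb/N\le2\gamma/K^2$. Lemma \ref{L:fug}(i) with $\delta=0$ gives $\log z\le-c\gamma+C\gamma/K^2\le-\kappa$.
\item $\min\{\nb/N,1/\Theta\}\ge\gamma/2$: Then $\kappa\le2\eta^2/\Theta\le\beta/2$, so $\theta$ is tame. Moreover $a\le4\eta^2\nb$ and $\kappa+1/\nb\le(2\eta^2+4/K^2)\nb/N$. Lemma \ref{L:fug}(ii) gives
\[
\log z=\kappa-\log(1+1/E_\theta u')\ge\kappa-4/\nb\ge7\kappa/8,
\]
because $\kappa\nb\ge\eta^2K^2/2$.
\end{itemize}
By \eqref{E:conc}, the event $|\log r_0(Y')|\le3\kappa/4$ has probability at most $C/(\kappa^2N)\le\frac14$ under the normalized measure $\mu$. So $\Sigma$ carries at most half of the mass of $\mu$. With Lemma \ref{L:exc} this gives
\[
\int H^2d\mu\le2\Var_\mu H\le C\cA_\mu(H).
\]
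The two outer terms involve only $\Sigma$, so we may replace $\mu$ by $\mu_0(\cdot,a)$ in them. Sum over $a$, and use \eqref{E:chi}, \eqref{E:r1}, \eqref{E:sum} and \eqref{E:AD}:
\[
\int(\chi G)^2d\mu_0\le C\cA_{\mu_0}(\chi G)\le\frac C\gamma\cD(G)+\frac C{\kappa^2N}\EE G^2 .
\]
Together with \eqref{E:off}, this proves the Lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:low}]
Let $\EE F=0$. By Lemmas \ref{L:exc} and \ref{L:ground} and by \eqref{E:AD}, there is a number $g_*$ such that $G_*=G-g_*$ satisfies
\begin{equation}\label{E:lowmodes}
\int G_*^2\,d\mu_0\le\frac{CK}\gamma\cD(G)+\frac C{K^2}\EE F^2 .
\end{equation}
It remains to include the modes outside $\Lambda$. Let $J=\sum_{i\notin\Lambda}\xi_i$. Then
\begin{align*}
\EE[JG_*^2;\cG]&=\sum_{i\notin\Lambda}\ \sum_{\xi:\,\xi+e_i\in\cG}\PP(\xi+e_i)(1+\xi_i)\,G_*(\xi+e_i)^2\\
&\le2\cD(G)+4\,\EE\Big[G_*^2\sum_{i\notin\Lambda}(1+\xi_i)r_i(Y);\cG\Big].
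\end{align*}
The last sum is $o(1)$, uniformly on $\cG$, by \eqref{E:r1}. Since $\EE[G_*^2;\cG]\le\int G_*^2d\mu_0+\EE[JG_*^2;\cG]$, the bound \eqref{E:lowmodes} also holds for $\EE[G_*^2;\cG]$.

On the event $R\ge bN$ we have $F=\tilde F$ and $\xi\in\cG$. Apply Lemma \ref{L:lyap} to $F-g_*$, and then Lemma \ref{L:exch}:
\begin{align*}
\EE F^2\le\EE(F-g_*)^2&\le C\cE(F)+C\,\EE\Var(\tilde F\,|\,\xi)+C\,\EE[G_*^2;\cG]\\
&\le\frac{CK}\gamma\cE(F)+\Big(\frac{CK}{\gamma N}+\frac C{K^2}\Big)\EE F^2 .
\end{align*}
Recall that $\gamma N\ge\sqrt N$. Choosing first $K$ and then $N$ large makes the last bracket at most $\frac12$.
\end{proof}

\section{The Slow Observables}\label{S:slow}

The order of the gap is attained by the population of the ground state or by that of a first excited mode.

\begin{thm}\label{T:up}
Let $d\ge3$, assume \eqref{E:range}, and let $N$ be large. Under {\rm(U)}, $\Delta_{N,E}\le C\gamma$. For Kac's kernel,
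\[
\Delta_{N,E}\le C\min\{\nb^2,\lambda_N\}\Big(\frac1{\nb}+\frac{\nb}N\Big),
\]
where $\lambda_N=\log N$ if $d=3$ and $\lambda_N=1$ if $d\ge4$.
\end{thm}

\begin{proof}
Let $o$ be the ground state or a mode of energy one. Then $f_o\ge c$. We use Lemma \ref{L:llt} with $B$ the set of all nonzero modes, $\kappa=0$, $\theta=\bar\theta$ and $T=(N,E)$. Here $\bar u=\nb$ and $\frac12Z_S(T')\le|\Omega(T')|\le Z_S(T')$. After identifying $u$ with $\xi_0$, the conditioned law is within a factor $2$ of $\PP$.

\emph{The variance.} Let $\sigma=\min\{f_o+2,\sqrt N\}$, and let $t\ge0$ be an integer with $|t-f_o|\le\sigma$. Then $P_{\bar\theta}(\xi_o=t)\ge c/f_o$. Repeat the proof of the lower bound in \eqref{E:llt} with $\xi_o=t$ fixed. It shows that the event
\[
\{\xi_o=t,\ \mathsf T=T,\ \|Y-\bar y\|\le C\sqrt N\}
\]
has $P_{\bar\theta}$-probability at least $c/(\nb N\Theta)$ if $o=0$. If $|o|=1$, then $f_o\le C\Theta$, and the probability is at least $c\Pi/f_o$. In both cases the conditional probability given $\mathsf T=T$ is at least $c/\sigma$. On this event $\EE[\nu_o|\,\xi]=r_o(Y)/2\le\frac23$, so $\nu_o=0$ with probability at least $\frac13$. Hence $\PP(n_o=t)\ge c/\sigma$ for all these $t$, and
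\begin{equation}\label{E:var}
\Var n_o\ge c\min\{f_o^2,N\}.
\end{equation}

\emph{The Dirichlet form.} For every finite family $\zeta$ of occupation numbers, \eqref{E:llt} gives
\[
\PP(n\ge\zeta)=\frac{|\Omega(T-\sum_i\zeta_iv_i)|}{|\Omega|}\le C\prod_i\big(\bar ze^{-\bar\beta|i|}\big)^{\zeta_i}.
\]
The product is the grand canonical probability of the same event. A product of nonnegative nondecreasing functions of single occupation numbers is a positive combination of indicators of such events. Its mean is therefore at most $C$ times its grand canonical mean. By symmetry it suffices to count the collisions that lower $n_o$. So, if $W\le\bar W_s$ at pair energy $s$,
\begin{equation}\label{E:test}
\cE(n_o)\le Cf_o\sum_j\bar W_s\,f_j\sum_{|k|+|l|=s}(1+f_k)(1+f_l),\qquad s=|o|+|j|>0 .
\end{equation}
Since $f_k\le C\Theta/|k|$, the terms with $k,l\ne0$ in the inner sum add up to at most $Cs^{2d-1}(1+\Theta/s)^2$. The other terms add up to at most $CN(s+\Theta)^{d-1}$. So the inner sum is at most $C(s+\Theta)^{2d-1}$, and (U) gives $\cE(n_o)\le Cf_o$.

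With \eqref{E:var}, the choice $o=0$ yields $\Delta_{N,E}\le C(1/\nb+\nb/N)$. The choice $|o|=1$ yields $\Delta_{N,E}\le C/f_o\le C(1/\nb+1/\Theta)$. The smaller of the two bounds is $C\gamma$.

For Kac's kernel take $o=0$. A collision that lowers $n_0$ has $k,l\ne0$. So the inner sum in \eqref{E:test} may be replaced by $C\Gamma_s\min\{\nb,1+\Theta/s\}^2$. Since $\sum_{j\ne0}f_j(1+\Theta/|j|)^2\le CN\lambda_N$, we get $\cE(n_0)\le C\nb\min\{\nb^2,\lambda_N\}$, and \eqref{E:var} completes the proof.
\end{proof}

\begin{cor}\label{C:phases}
Let $E/N^{1+1/d}\to\varepsilon\in(0,\infty)$, and let $\varepsilon_c=d\,\zeta(d+1)\,\zeta(d)^{-1-1/d}$, with $\zeta$ the Riemann zeta function. Assume {\rm(L)} and {\rm(U)}.
\begin{itemize}
\item[(i)] If $\varepsilon>\varepsilon_c$, then $\Delta_{N,E}\asymp1$.
\item[(ii)] There are energies $E_N$ with $\nb\asymp\sqrt N$. They have $\varepsilon=\varepsilon_c$, and $\Delta_{N,E_N}\asymp N^{-1/2}$.
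\item[(iii)] If $\varepsilon<\varepsilon_c$, then $\Delta_{N,E}\asymp N^{-1/d}$.
\end{itemize}
The constants may depend on $\varepsilon$. For Kac's kernel, (i) and (ii) hold as well, with an extra factor $\log N$ in the upper bound of (ii) when $d=3$.
\end{cor}

\begin{proof}
We use the standard thermodynamics of the ideal trapped gas. Riemann sums give
\[
N-\nb=\bar\beta^{-d}\big(\mathrm{Li}_d(\bar z)+o(1)\big),\qquad E=d\,\bar\beta^{-d-1}\big(\mathrm{Li}_{d+1}(\bar z)+o(1)\big).
\]
The function $d\,\mathrm{Li}_{d+1}(z)\,\mathrm{Li}_d(z)^{-1-1/d}$ decreases from $\infty$ to $\varepsilon_c$ on $(0,1]$. So $\nb$ is bounded if $\varepsilon>\varepsilon_c$, and $\nb/N\to1-(\varepsilon/\varepsilon_c)^{d/(d+1)}$ if $\varepsilon<\varepsilon_c$. By \eqref{E:convex}, which also holds for the full grand canonical gas, raising $E$ by one changes $\bar\theta$ by $O(1/(N\Theta))$. The same is then true of $1/\nb$, which therefore takes a value in $[N^{-1/2},2N^{-1/2}]$. Now apply Theorems \ref{T:low} and \ref{T:up}.
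\end{proof}

\section{Conclusion}

Above the critical temperature, Bose enhancement leaves the conclusion of Kac's conjecture intact. For the constant kernel in three dimensions, the relaxation time grows like $\nb$ as the gas is cooled, and reaches its largest order $\sqrt N$ in the critical window. It then falls like the inverse of the condensate fraction, and stays at order $N^{1/3}$ once that fraction exceeds $N^{-1/3}$.

Several cases are not settled here. For Kac's kernel in the condensed phase, we have proved the lower bound $cN^{-1/d}$ but no matching upper bound. Collisions at low energy are much faster for that kernel, and the gap may be larger. We make no claim for the exact matrix elements of a contact interaction in the trap, which fall outside our hypotheses. Lastly, \eqref{E:sum} fails for the two dimensional trap and for the homogeneous gas in three dimensions. There the low modes fluctuate more than the bath does, and the behavior at the transition may be different.

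\appendix

\section{Appendix: Spectral Gap of the Classical Bath}

The following lemma is a discrete version of known results \cite{CCL,GF,Cap}. We include the proof, which is the induction of Carlen, Carvalho and Loss \cite{CCL}.

\begin{lem}\label{L:cl}
Let $M\ge4$, and let $x$ be uniform among the lists of $M$ modes with total energy $m$. For every symmetric function $f$, with $C$ independent of $M$ and $m$,
\[
\Var f\le CM\,E(f-Q_{12}f)^2,\qquad\Var E\big[f\,\big|\,|x_1|+\dots+|x_p|\big]\le\frac CM\Var f\quad(p=1,2).
\]
\end{lem}

\begin{proof}
Let $s_1,s_2,\dots$ be the energies of disjoint blocks of $p$ particles. Given $s_1$, the variable $s_2$ is beta-binomial, and
\[
E\Big[\binom{s_2}j\,\Big|\,s_1\Big]=\frac{(pd)_j}{((M-p)d)_j}\binom{m-s_1}j,\qquad(a)_j=a(a+1)\cdots(a+j-1).
\]
So the self-adjoint operator $\phi\mapsto E[\phi(s_2)\,|\,s_1]$ is triangular on polynomials. Its eigenvalues are $k_j=(-1)^j(pd)_j/((M-p)d)_j$, and $|k_j|$ is nonincreasing in $j$.

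Let $Ef=0$, $\phi=E[f|s_1]$ and $q=\lfloor M/p\rfloor$. Since $(q-1)|k_1|\le1$,
\[
q\|\phi\|_2^2=E\Big[f\sum_{a=1}^q\phi(s_a)\Big]\le\|f\|_2\sqrt{2q}\,\|\phi\|_2 .
\]
This is the second inequality.

For the first, let $\Delta_M$ be the infimum over $m$ of the gap of the form
\[
\mathcal K_M(f)=\frac1{M-1}\sum_{a<a'}\|f-Q_{aa'}f\|_2^2
\]
on all functions, symmetric or not. Then $\Delta_2=1$. Let $M\geq3$, and let $\mathcal K^{(a)}$ be the form $\mathcal K_{M-1}$ acting on the particles other than $a$. Then $\mathcal K_M=\frac1{M-1}\sum_a\mathcal K^{(a)}$. Hence, with $P_af=E[f|x_a]$,
\[
\mathcal K_M(f)\ge\frac{\Delta_{M-1}}{M-1}\sum_{a=1}^M\|f-P_af\|_2^2 .
\]
On functions of mean zero, $\sum_aP_a$ has the same norm as the $M\times M$ block matrix with the identity on the diagonal and the operator $\phi\mapsto E[\phi(x_2)|x_1]$ off the diagonal. The nonzero eigenvalues of this operator are among the $k_j$, $j\geq1$, for $p=1$. So the norm is at most
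\[
1+\max\{(M-1)k_2,|k_1|\}\le1+\frac2{M-1}.
\]
Thus $\Delta_M\ge(1-2(M-1)^{-2})\Delta_{M-1}$, and $\inf_M\Delta_M>0$. For symmetric $f$ we have $\mathcal K_M(f)=\frac M2\|f-Q_{12}f\|_2^2$, which completes the proof.
\end{proof}

\end{document}
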